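\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title{Non-scattering Wave Numbers Can Accumulate:\\ Smooth Inhomogeneities of Positive Contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The non-scattering wave numbers of an inhomogeneity are known to be discrete if its contrast has one sign and satisfies a lower bound near the boundary. We show that the sign condition alone does not suffice. There is a $C^\infty$ refractive index in $\R^3$, larger than one in a ball and equal to one outside, which fails to scatter a Herglotz wave at infinitely many wave numbers in a prescribed bounded interval. Such media are $C^\infty$ dense among the smooth media of nonnegative contrast. In particular, the transmission eigenvalues of a positive contrast need not be discrete, even if only eigenfunctions that are smooth up to the boundary are admitted. The proof combines an exact cancellation of several scattered fields with a microstructure that is hidden from given waves, but is very sensitive to the wave number.
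\end{abstract}

\noindent{\bf Key words:} inverse scattering, non-scattering, transmission eigenvalues, far field operator.\\
\noindent{\bf AMS subject classifications:} 35P25, 35R30, 35J05, 35N10

\section{Introduction}

At how many frequencies can an inhomogeneity be invisible to some incident wave? Several reconstruction methods of inverse scattering break down at such frequencies, and their use is justified by the fact that a bounded frequency band contains only finitely many of them. This fact has been proven for media that are everywhere denser (or everywhere less dense) than the background, but always under an additional quantitative hypothesis. In this paper we show that it is false without such a hypothesis.

Let the refractive index $n=1+m$ be real and bounded, with contrast $m$ vanishing outside a bounded region $D\subset\R^3$. An incident wave $v$, which solves $\Delta v+k^2v=0$ in $\R^3$, generates the total field $U=v+u$, where
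\begin{equation}\label{scat}
\Delta U+k^2nU=0\quad\mbox{in }\R^3,\qquad \lim_{r\to\infty}r\Big(\frac{\partial u}{\partial r}-iku\Big)=0 .
\end{equation}
We call $k>0$ a {\it non-scattering wave number} if $u$ has compact support for some nonzero Herglotz wave
\begin{equation}\label{herg}
v(x)=\int_{S^2}g(\xi)e^{ik\xi\cdot x}\,ds_\xi ,\qquad g\in L^2(S^2).
\end{equation}
By Rellich's lemma this means that the far field operator is not injective \cite{CK}. If $D$ is smooth with connected exterior, then
\begin{equation}\label{te}
\Delta u+k^2nu=k^2(1-n)v,\quad \Delta v+k^2v=0\quad\mbox{in }D,\qquad u\in H^2_0(D),\ v\in L^2(D),
\end{equation}
so that $k$ is a transmission eigenvalue \cite{CCH,CV2}.

Discreteness of the transmission eigenvalues goes back to Colton, Kirsch and P\"aiv\"arinta \cite{CKP} and Rynne and Sleeman \cite{RS}; see also \cite{CPS}. Sylvester \cite{S} showed that it suffices for $m$ to have one sign, and to stay away from zero, near $\partial D$. Serov and Sylvester \cite{SeS} and Hickmann \cite{H} treated contrasts that vanish like a power of the distance to $\partial D$. None of these results covers a general smooth contrast $m\ge0$. For such contrasts discreteness follows by separation of variables if $m$ is radial, and small wave numbers are always excluded.

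One might expect the non-scattering wave numbers to be discrete in any case, since they are far more exceptional than transmission eigenvalues. Cakoni and Vogelius \cite{CV} and Salo and Shahgholian \cite{SS} showed that a single one forces a Lipschitz boundary to be regular wherever $(n-1)v\neq0$, for regular $n$. The finiteness results for Herglotz waves in \cite{VX} and \cite[Section 6]{CV} point in the same direction, although they use discreteness as an input. The non-radial examples in \cite{SS,CL} are constructed to be non-scattering at one wave number.

We prove that every smooth contrast $m\ge0$ can be approximated by smooth contrasts, positive in a ball, whose non-scattering wave numbers have a finite accumulation point. The construction alternates two steps, each of which keeps the previously found waves exactly non-scattering. One step turns a simple transmission eigenvalue into a non-scattering wave number. The other splits a non-scattering wave number into two transmission eigenvalues.

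We borrow several ideas. The variational description of transmission eigenvalues follows P\"aiv\"arinta and Sylvester \cite{PS}. The principle that a generic underdetermined system can be solved by a differential operator is due to Gromov \cite[Section 2.3.8]{G}; we prove the instance we need. Iterative corrections of a medium that cancel finitely many far field values appear in \cite{BCN}. Here we must cancel entire far field patterns, at several wave numbers, while keeping the contrast positive.

\section{Statement of our main results}

\begin{theorem}\label{main1}
Let $I\subset(0,\infty)$ be a nonempty bounded open interval. There exist a ball $D\subset\R^3$ and $n\in C^\infty(\R^3)$, with $n>1$ in $D$ and $n=1$ outside $D$, such that $I$ contains infinitely many non-scattering wave numbers. The corresponding Herglotz waves have $C^\infty$ densities.
\end{theorem}

\begin{theorem}\label{main2}
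Let $n_0\ge1$ be smooth, with $n_0-1$ compactly supported in an open ball $B$. Every $C^\infty$ neighborhood of $n_0$ contains an index $n$ that has the properties of Theorem \ref{main1} for some bounded interval $I$ and some $D\subset B$.
\end{theorem}

\noindent
In particular the contrast may be arbitrarily weak. Since the fields are smooth in $\R^3$, we also obtain the following.

\begin{corollary}
There is a smooth index with $n>1$ in a ball $D$ for which the real eigenvalues of (\ref{te}) have a finite accumulation point, with eigenfunctions in $C^\infty(\overline D)$.
\end{corollary}

\noindent
The two steps of the construction are Propositions \ref{promote} and \ref{split}. The theorems are deduced from them in Section \ref{proof}.

\section{A variational description of transmission eigenvalues}\label{var}

Functions are real valued unless otherwise indicated, and $B_r=\{|x|<r\}$. A {\it wave} at $k$ is an entire solution of $\Delta v+k^2v=0$. For a homogeneous harmonic polynomial $p$ of degree $l$ we set
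$$E_kp=(2l+1)!!\,(k|x|)^{-l}j_l(k|x|)\,p(x),$$
and we extend $E_k$ linearly to all harmonic polynomials. We call $E_kp$ a {\it finite wave}. It is of the form (\ref{herg}) with a polynomial density. By $G_k$ we denote convolution with $\cos(k|x|)/(4\pi|x|)$, so that $(\Delta+k^2)G_k\varphi=-\varphi$.

Let $\cM$ be the class of smooth $m$ that are positive in a ball $B_R$, $R<1$, vanish outside it, are radial for $|x|>r_0$, and are constant on a shell $\Sigma=\{r_0<|x|<r_1\}$, where $0<r_0<r_1<R$. We call $\Sigma$ a {\it clean shell}. Any subshell of it is again clean. For $m\in\cM$ put
$$\|W\|_m^2=\int mW^2,\qquad \|\varphi\|_*^2=\int\varphi^2/m .$$
Let $\cN_k$ be the space of $\varphi$, supported in $\overline{B_R}$, that have $\|\varphi\|_*<\infty$ and are orthogonal to all waves at $k$. For such $\varphi$ the function $G_k\varphi$ vanishes outside $B_R$. By Hilbert space duality,
\begin{equation}\label{cost}
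c_k(F):=\min_{\psi\in\cN_k}\|\psi-F\|_*=\sup\Big\{\int FW:\ W\mbox{ a wave at }k,\ \|W\|_m=1\Big\}.
\end{equation}
Let $\mu(k,m)$ be the largest eigenvalue of the compact form $k^2\int\varphi\,G_k\varphi$ on $\cN_k$, and set
$$\cQ_k(\varphi)=k^2\int\varphi\,G_k\varphi-\|\varphi\|_*^2 .$$
Clearly $\mu(k,cm)=c\mu(k,m)$ for $c>0$, and $\mu\to0$ as $k\to0$. Testing with $\varphi=(\Delta+k^2)(\chi\cos tx_1)$, $\chi\in C_c^\infty(B_R)$, shows that $\mu>0$ (take $t$ large) and that $\mu\to\infty$ as $k\to\infty$ (take $t=k+1$).

The weight $m$ is comparable to a radial one, and $E_kp=(1+O(1/l))p$ in degree $l$, locally uniformly in $k\in\C$. Therefore $E_k$ extends to an analytic family of injective operators with closed range, defined on the $\|\cdot\|_m$-closure $\mathcal H$ of the harmonic polynomials. The range is the closure of the waves at $k$. Thus the projection onto $\cN_k$ is real analytic in $k$. By perturbation theory \cite{K}, $\mu$ is continuous in $k$. Where it is simple, $\mu(k,m+q)$ is analytic in $k$ and in small $q\in L^\infty$ supported in a fixed compact subset of $B_R$.

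We call $k$ a {\it root} if $\mu(k,m)=1$. If $\varphi$ is a corresponding eigenvector, then
$$U:=\varphi/m=E_kh+k^2G_k\varphi\qquad\mbox{for some }h\in\mathcal H .$$
This function solves $\Delta U+k^2nU=0$ in $B_R$, and $h\ne0$ by unique continuation. Conversely, if a wave is not scattered, then $mU$ is an eigenvector with eigenvalue $1$. We call a root {\it simple} if the eigenvalue is simple and $\partial_k\mu\neq0$. When the eigenvalue $\mu=1$ is simple, its derivative in the direction $q$ is
\begin{equation}\label{dmu}
\int qU^2\Big/\int mU^2 .
\end{equation}

\begin{lemma}\label{start}
Let $k$ be a root for $m\in\cM$. Arbitrarily close to $(m,k)$ there are $m_0\in\cM$ and a simple root $k_0$ for $m_0$. Moreover, there are $\beta\in L^2(B_1)$, $0<\theta<1$ and $0<\delta<k_0$ such that
\begin{equation}\label{gap}
k'^2\int\varphi\,G_{k'}\varphi\le\theta\int\frac{\varphi^2}{m_0+2\delta}
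\end{equation}
whenever $|k'-k_0|\le\delta$ and $\varphi\in L^2(B_1)$ is orthogonal to $\beta$ and to all waves at $k'$.
\end{lemma}

\begin{proof}
Add to $m$ a small multiple of a bump $q\ge0$ supported in $B_{r_0}$. To first order, the eigenvalue splits according to the form $\int qU^2$ on the eigenspace. If $q$ is concentrated near a point where not all $U$ vanish, this form is close to one of rank one, and the largest eigenvalue becomes simple. It is not locally constant in $k$. Otherwise the analytic Fredholm theorem would make that constant an eigenvalue for all $k>0$, whereas $\mu\to0$ as $k\to0$. Choose $k_0$ with $\partial_k\mu\ne0$, and divide the contrast by the value of $\mu$ there.

Let $\beta=G_{k_0}\varphi_0$, where $\varphi_0$ is the eigenvector, and let $\theta\in(0,1)$ exceed the second eigenvalue. Suppose that (\ref{gap}) fails along a sequence $\delta\to0$. A weak $L^2$ limit $\varphi$ of normalized counterexamples then lies in $\cN_{k_0}$, is orthogonal to $\varphi_0$, and satisfies $\|\varphi\|_*\le1$ and $k_0^2\int\varphi G_{k_0}\varphi\ge\theta$. This is impossible.
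\end{proof}

From now on we fix $m_0,k_0,\beta,\theta,\delta$. We only consider contrasts $m<m_0+\delta$ and wave numbers in $I_0=(k_0-\delta,k_0+\delta)$. By (\ref{gap}) the second eigenvalue is then less than $1$. Hence the eigenvalue $1$ occurs only at roots, and it is always simple.

\begin{lemma}\label{depend}
Let $k$ be a simple root. For small $q\in L^\infty(\Sigma)$ and $f\in L^2(\Sigma)$ there is a locally unique triple $(U,h,k)$, with $h$ normalized by a linear condition, such that
$$U=E_kh+G_k\big(k^2(m+q)U-f\big),\qquad k^2(m+q)U-f\in\cN_k .$$
It depends analytically on $(q,f)$.
\end{lemma}

\begin{proof}
At $q=f=0$ the system for $(U,h)$ is Fredholm of index zero, and its kernel is spanned by the eigenfunction. Now include $k$ as an unknown. Pairing the linearized system with the eigenvector shows that the variation of $k$, multiplied by $\partial_k\mu$, vanishes. With the normalization the linearization is therefore invertible, and the implicit function theorem applies.
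\end{proof}

\section{Cancelling several scattered fields at once}

To first order, a change $q$ of the contrast acts on total fields $U_1,\dots,U_J$ through the sources $qU_i$. We show that, modulo non-radiating terms, these $J$ sources can generically be prescribed at will.

If $(\Delta+\lambda_i)U_i=0$, then every derivative of $U_i$ can be expressed through $\lambda_i$ and the $\partial^\alpha U_i$ with $\alpha_3\le1$. We call these quantities the {\it jet variables}. They satisfy no algebraic relation.

\begin{lemma}\label{alg}
For each $J$ there are a nonzero polynomial $a=a_J$ in the jet variables, and differential operators $L_i$, $M_{ij}$ whose coefficients are polynomials in these variables, such that
\begin{equation}\label{left}
L_i\circ U_j=a\,\delta_{ij}+M_{ij}\circ(\Delta+\lambda_j),\qquad 1\le i,j\le J .
\end{equation}
\end{lemma}

\begin{proof}
Let $F=\sum_jU_jW_j$, where $(\Delta+\lambda_j)W_j=0$. Each derivative of $F$ is a linear form in the $\partial^\alpha W_j$, $\alpha_3\le1$. It suffices to show that $W_i$ is a combination of finitely many of these forms, with coefficients rational in the jet variables. This is a statement of linear algebra, so we may work over $\C$. We use the example
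$$U_i(x)=V(3^ix),\qquad\lambda_i=9^i,\qquad V(x)=\sum_{l=1}^3\sum_\pm c_{l,\pm}e^{\pm \mathrm{i}x_l},$$
where the $c_{l,\pm}$ are the numbers $1,2,4,8,16,32$.

{\it The system $F=0$ is of finite type.} We have
$$\Delta^lF=2^l\sum_i\nabla^lU_i\cdot\nabla^lW_i+\mbox{terms of lower order in }W .$$
The leading symbol is the vector $\big((\xi\cdot\nabla)^lU_i\big)_{i\le J}$. In the example these vectors, $l\ge0$, span $\C^J$ for every $x\in\R^3$ and $\xi\in\C^3\setminus\{0\}$. To see this, suppose $\sum b_iU_i(x+t\xi)\equiv0$, and take the largest $i$ with $b_i\ne0$. An exponential in $t$ whose exponent has maximal modulus occurs only in $U_i$. Its coefficient cannot vanish, because each $c_{l,\pm}$ exceeds the sum of the smaller ones.

By the Nullstellensatz the symbols generate, modulo $\xi\cdot\xi$, all vectors of homogeneous polynomials of some degree $s$. Thus all derivatives of $W$ of order $s$ can be expressed through lower ones and derivatives of $F$. This is a maximal rank condition. Hence it also holds over the local ring $\mathcal O$ of rational functions that are regular at the jet of the example at $x=0$. Consequently the $\mathcal O$-module generated by the $\partial^\alpha W_j$, with the derivatives of $F$ as relations, is finitely generated. By Nakayama's lemma it vanishes, provided that in the example $F=0$ has no nonzero formal power series solution.

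{\it The example has no solution.} Near each point of $\R^3$, the vector of derivatives of $W$ of order less than $s$ satisfies linear ordinary differential equations in every direction, with analytic coefficients. Formal solutions therefore converge and extend to $\R^3$. They form a finite dimensional space that is invariant under translations by $2\pi\Z^3$. If this space is nonzero, it contains a common eigenvector of the translations. By Fourier expansion, each of its components $W_j$ is a sum of exponentials $e^{(b+\mathrm{i}\kappa)\cdot x}$, with a common $b\in\R^3$ and with $\kappa$ in a translate of $\Z^3$. The equation gives $b\cdot\kappa=0$ and $|\kappa|^2=|b|^2+9^j$, so the sums are finite.

For a unit vector $e$, the maximum of $\kappa\cdot e$ over the frequencies of a finite exponential sum is additive under products. Let $i$ be the largest index with $W_i\neq0$. If $b\ne0$, take $e=b/|b|$; the maximum for a nonzero $U_jW_j$ is then $3^j\max_l|e_l|$. If $b=0$, take $e$ along a frequency of $W_i$; the maximum is then at least $3^i$ for $U_iW_i$, and at most $2\cdot3^{i-1}$ for the other terms. In both cases $F\ne0$.
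\end{proof}

We may assume that $a_{J-1}$ divides $a_J$, and we set $a_0=1$. Solutions $U_1,\dots,U_J$ on a connected open set are called {\it independent} if the analytic function $a_J$ does not vanish identically there. Transposing (\ref{left}) gives
\begin{equation}\label{right}
U_j\,L_i^t\psi=a\,\delta_{ij}\psi+(\Delta+\lambda_j)M_{ij}^t\psi .
\end{equation}

\begin{lemma}\label{correct}
Fix an independent tuple $(\lambda_i^0,U_i^0)$, defined near the closure of a shell $\Sigma_0\Subset B_1$. There are a neighborhood $\mathcal U$ of this tuple and constants $C,C_s$ with the following property.

Let $m$ be constant on a shell $\Sigma\subset\Sigma_0$ of thickness $\eta$. Let $\tilde U_i\in H^2(B_1)$ agree on $\Sigma$ with a tuple $(\lambda_i,U_i)\in\mathcal U$, where $\lambda_i=k_i^2n|_\Sigma$. Suppose that the errors $(\Delta+k_i^2n)\tilde U_i$ are supported in the ball enclosed by $\Sigma$, and have $L^2$ norms at most $e\le\eta^C/C$. Then there is a smooth $q$, supported in the inner half of $\Sigma$, with
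$$\|q\|_{C^s}\le C_s\eta^{-C_s}e\qquad\mbox{for all }s,$$
such that each equation $(\Delta+k_i^2(n+q))U=0$ has a solution in $B_1$ that equals $\tilde U_i$ in the outer half of $\Sigma$ and beyond.
\end{lemma}

\begin{proof}
{\it The linear problem.} Let $\Lambda\subset\Sigma$ be a shell of thickness $\eta'$, and let $g_i\in L^2$ be supported in its middle third. Let $\tau\in(0,1)$ be the normalized radius in $\Lambda$, and put $\chi=\exp(-1/(\tau(1-\tau)))$.

By the Weierstrass preparation theorem, a small negative power of $|a|$ is integrable on $\Sigma_0$, uniformly over $\mathcal U$. A solution $W$ of $(\Delta+\lambda_i)W=0$ is bounded at the center of a ball by a multiple of its $L^p$ mean, for every $p>0$ \cite[Theorem 4.1]{HL}. We apply this with small $p$ on balls of radius $\varrho=c\eta'\tau^2(1-\tau)^2$, on which $\chi$ is comparable to a constant. H\"older's inequality and interior estimates give
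$$|\partial^\alpha W|\le C_\alpha\varrho^{-C-|\alpha|}\chi^{-1/2}\Big(\int_\Lambda\chi a^2W^2\Big)^{1/2}.$$
By the Riesz representation theorem there is a solution $W_i$ with $\int g_iW=\int\chi a^2W_iW$ for all solutions $W$ of finite norm. The function $\psi_i=\chi aW_i$, extended by zero, is smooth, and $\|\psi_i\|_{C^s}\le C_s\eta'^{-C_s}\|g_i\|_{L^2}$.

Set $q=-\sum k_i^{-2}L_i^t\psi_i$. By (\ref{right}), $g_i+k_i^2qU_i$ is orthogonal to all solutions defined near $\overline\Lambda$. Its potential $w_i=G_{\sqrt{\lambda_i}}(g_i+k_i^2qU_i)$ is therefore supported in $\overline\Lambda$, and
\begin{equation}\label{lin}
(\Delta+\lambda_i)w_i+k_i^2qU_i=-g_i .
\end{equation}

{\it The iteration.} Divide the inner half of $\Sigma$ into consecutive shells $\Lambda_1,\Lambda_2,\dots$ of thickness $2^{-j-1}\eta$, ordered outwards. Suppose that before step $j$ the errors $f_i$ are supported in the ball enclosed by $\Lambda_j$ and have norms at most $e_j$, and that nothing has been changed outside that ball. For the current index $n$, solve $(\Delta+k_i^2n)z_i=f_i$ with $\|z_i\|_{H^2(B_1)}\le Ce_j$. The real part of the outgoing solution will do \cite{CK}; by compactness the constant is uniform over bounded sets of real indices.

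Let $\chi_j$ be a radial cut-off that falls from $1$ to $0$ in the middle third of $\Lambda_j$. The error $g_i$ of $\tilde U_i-\chi_jz_i$ is supported in that third. Solve (\ref{lin}), add $q$ to the index, and replace $\tilde U_i$ by $\tilde U_i-\chi_jz_i+w_i$. The new error is $k_i^2q(w_i-\chi_jz_i)$, so that
$$e_{j+1}\le C(2^j/\eta)^Ce_j^2 .$$
Under the smallness assumption, $e_j/e$ decays doubly exponentially. The corrections of the index are thus summable in every $C^s$, with the stated bounds, and the fields converge in $L^2$.
\end{proof}

A {\it $J$-configuration} consists of a contrast $m\in\cM$ with a clean shell $\Sigma$, distinct numbers $k_1,\dots,k_J\in I_0$, and finite waves $v_i=E_{k_i}p_i$ that are not scattered and whose total fields are independent in $\Sigma$. Independence implies $v_i\ne0$. We measure closeness of contrasts in $C^\infty(\R^3)$, and closeness of finite waves by their densities in $C^\infty(S^2)$.

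The {\it outer field} of a finite wave $v$ is the solution of $\Delta U+k^2nU=0$ in $|x|>r_0$ that equals $v$ outside the support of $m$. It is obtained from finitely many radial ordinary differential equations. If $v$ is not scattered, the outer field coincides with the total field.

\begin{corollary}\label{flex}
Let a $J$-configuration be given.
\begin{enumerate}
\item Change the $k_i$ and the $p_i$ (within bounded degree) by a small amount $e$. Also allow the addition of a smooth radial $b$, $0\le b\le e$, which is constant on $\Sigma$ and keeps the contrast in $\cM$. A further change of the contrast in the inner half of $\Sigma$, of size $O(e)$ in every $C^s$, restores a $J$-configuration.
\item By an arbitrarily small change of this kind, with $b=0$, one can arrange that a given nonzero polynomial in the jet variables vanishes identically neither on the total fields in the clean shell nor on the incident waves.
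\end{enumerate}
\end{corollary}

\begin{proof}
For the first assertion, glue the new outer fields to the old total fields near the inner edge of $\Sigma$, and apply Lemma \ref{correct} in a subshell.

The second assertion follows by analyticity in $(k_i,p_i)$, once we know that the outer fields at a given $k$ realize all finite jets at $x_0=re_3\in\Sigma$, for all but at most one $r$. (The same proof applies to the waves themselves.) In $\Sigma$ the radial factor of degree $l$ is a nontrivial combination of two functions of the form $r^l(1+O(1/l))$ and $r^{-l-1}(1+O(1/l))$. Along a subsequence of $l$, at all radii but at most one, one of the two terms dominates exponentially. Suppose that $T(\partial)U(x_0)=0$ for all outer fields, where $T\ne0$ has degree at most one in $\xi_3$. Take $p=(x_3+\mathrm{i}\,e\cdot x)^l$ with a unit vector $e\perp e_3$, and let $l\to\infty$. The top part of $T$ then vanishes at $\pm e_3+\mathrm{i}e$, for one sign and all $e$. Hence it is divisible by $\xi\cdot\xi$, which is impossible.
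\end{proof}

\section{From transmission eigenvalues to non-scattering wave numbers}

\begin{proposition}\label{promote}
Let a $J$-configuration be given, $J\ge0$, and let $k\in I_0\setminus\{k_1,\dots,k_J\}$ be a simple root. There is a $(J+1)$-configuration whose contrast and first $J$ pairs $(k_i,v_i)$ are arbitrarily close to the given ones, with $k_{J+1}$ arbitrarily close to $k$. The contrast is changed only in $\Sigma$.
\end{proposition}

\begin{proof}
Let $U$ be the eigenfunction, and put $\lambda=k^2n|_\Sigma$. The main task is to make $U_1,\dots,U_J,U$ independent. Regard $a_{J+1}$ as a polynomial in $\lambda$ and the jet of $U$. By Corollary \ref{flex} we may assume that one of its coefficients, evaluated on $U_1,\dots,U_J$, is an analytic function $a'\not\equiv0$. Simple roots persist under such changes.

\smallskip\noindent
{\it Step 1. There is a differential operator $P$, with analytic coefficients in $\Sigma$, such that $P\circ U_j$ annihilates the solutions of $\Delta+\lambda_j$ for each $j$, whereas $Q=P\circ U$ does not annihilate those of $\Delta+\lambda$.}

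For $J=0$ take $P=1$. Otherwise the operators $a-\sum U_iL_i$ and $a^3(\Delta+\lambda_i)a^{-1}L_i$ have the first property. Suppose that none of them has the second. On a ball where $aU\ne0$, one of the operators $T=a^{-1}L_i\circ U$ is then a nonzero map from solutions of $\Delta+\lambda$ to solutions of $\Delta+\lambda_i$. Write $Te^{\zeta\cdot x}=t(x,\zeta)e^{\zeta\cdot x}$, where $t$ is a polynomial on the quadric $\zeta\cdot\zeta=-\lambda$. Then
$$(\Delta_x+2\zeta\cdot\nabla_x+\lambda_i-\lambda)t=0 .$$
The top part of any solution $t$ is annihilated by $\zeta\cdot\nabla_x$ modulo $\zeta\cdot\zeta$; that is, it is a conformal Killing tensor. In dimension three these tensors form a finite dimensional space in each degree \cite{E}. So the solutions $t$ of bounded degree form a finite dimensional space, and this space is invariant under $\nabla_x$. It contains an element $e^{c\cdot x}t_0(\zeta)\ne0$. It follows that $2c\cdot\zeta+c\cdot c=\lambda-\lambda_i$ on the whole (irreducible) quadric. Hence $c=0$ and $\lambda=\lambda_i$, a contradiction.

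Reduce $Q$ modulo $\Delta+\lambda$ to degree at most one in $\partial_3$, and let $Q_0(x,\xi)$ be the principal symbol of the result. Choose $x_0$ in the outer third of $\Sigma$ with $a'(x_0)\neq0$ and $Q_0(x_0,\cdot)\ne0$.

\smallskip\noindent
{\it Step 2. Varying the jet of $U$.} Let $\phi$ be smooth and compactly supported in the inner third of $\Sigma$. Since $P\circ U_j=M_j\circ(\Delta+\lambda_j)$ for some $M_j$, the fields $U_j-tk_j^2M_j^t\phi$ have errors $O(t^2)$ for the contrast $m+tP^t\phi$. Lemma \ref{correct}, applied in the middle third, gives $J$-configurations with contrasts
$$m+tP^t\phi+O(t^2),$$
whose total fields are unchanged in the outer third.

Let $U'(f),\lambda'(f)$ be the derivatives with respect to $f$ in Lemma \ref{depend}. The perturbed eigenpair is $(U,\lambda)+t(U'(f),\lambda'(f))+O(t^2)$, where $f=-k^2Q^t\phi$. Suppose that
\begin{equation}\label{annih}
T(\partial)U'(f)(x_0)+c\lambda'(f)=0\qquad\mbox{for all such }f,
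\end{equation}
where $T$ has degree at most one in $\xi_3$. We claim that $T=0$.

Let $\vartheta_0$ be a radial bump about $x_0$ that represents evaluation at $x_0$ on solutions of $\Delta+\lambda$, and put $\vartheta=T(-\partial)\vartheta_0$. Near $x_0$ we have $(\Delta+\lambda)U'=-\lambda'U$. The left side of (\ref{annih}) therefore equals $\int\vartheta U'(f)+c'\lambda'(f)$ for some constant $c'$. The latter expression is a bounded functional of $f\in L^2(\Sigma)$, say $\int fW$. If $f=(\Delta+\lambda)w$ with $w\in C_c^\infty(\Sigma)$, then $U'=w$ and $\lambda'=0$. Thus $(\Delta+\lambda)W=\vartheta$ in $\Sigma$. Outside the bump this gives
$$W=W_0-T(-\partial)\frac{\cos(\sqrt\lambda|x-x_0|)}{4\pi|x-x_0|},$$
where $W_0$ is a solution in all of $\Sigma$.

By (\ref{annih}), $QW=0$ in the inner third. By analyticity, $Q$ annihilates the right side in $\Sigma\setminus\{x_0\}$. The leading singularity at $x_0$ shows that $\xi\cdot\xi$ divides the product of $Q_0(x_0,\xi)$ and the top part of $T$. Since $\xi\cdot\xi$ is irreducible, $T=0$.

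So the variations of any finite jet of $U$ at $x_0$ are arbitrary. Those of $\lambda$ and the jet together are also arbitrary, unless $\lambda'$ vanishes for all $\phi$. By (\ref{dmu}) this exception means that $P(U^2)\equiv0$. If it occurs, choose $\phi$ with $(QU')(x_0)\neq0$. The perturbed eigenfunction $U_t$ satisfies
$$P(U_t^2)(x_0)=2t(QU')(x_0)+O(t^2)\ne0 .$$
We then start Step 2 again, with the outer third as clean shell and with the same $P$, and now the exception does not occur.

Finally, choose $\phi$ so that the lowest order nonzero Taylor term of $a_{J+1}$, as a function of $\lambda$ and the jet of $U$ at $x_0$, does not vanish on the variation. For small $t\ne0$ the fields $U_1,\dots,U_J,U_t$ are independent in the outer third. We rename this shell $\Sigma$, and write $U$ for $U_t$.

\smallskip\noindent
{\it Step 3. Truncation.} Recall that $U=E_kh+u$, where $u$ vanishes outside $B_R$. Let $U^L$ and $h^L$ be the projections onto spherical harmonics of degree at most $L$. Since $m$ is radial for $|x|>r_0$, the function $U^L$ is the outer field of the finite wave $E_kh^L$. Moreover $U^L\to U$ in $C^\infty_{loc}(\Sigma)$. Glue $U^L$ to $U$ inside $\Sigma$. For large $L$, Lemma \ref{correct} applies to the $J+1$ fields in a fixed subshell, and yields the required configuration.
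\end{proof}

\section{Splitting a non-scattering wave number}

\begin{proposition}\label{split}
Let a $J$-configuration be given, $J\ge1$, and let $s\in\mathbb N$ and $\delta'>0$. There is a $(J-1)$-configuration whose pairs $(k_i,v_i)$, $i<J$, are arbitrarily close to the given ones, and whose contrast $m'$ satisfies
$$\|m'-m\|_{C^s}<\delta',\qquad m'\ge(1-\delta')m,$$
and has two distinct simple roots within $\delta'$ of $k_J$.
\end{proposition}

We shall add to the medium an array of thin walls and wires that lie in the nodal set of a rapidly growing wave at $k_J$. At slightly different wave numbers no comparable wave exists. This will produce a narrow dip in the graph of $\mu$.

\subsection{The microstructure}

By Corollary \ref{flex} we may assume that the incident waves $v_1,\dots,v_J$ are independent. Write $k_*=k_J$. Choose $x_0$ with $R<|x_0|<1$ at which $a_J(v_1,\dots,v_J)\neq0$ and $v_J\ne0$. For a large parameter $N$ we use the scaled coordinates
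$$(X,Y,Z)=N(x-x_0),\qquad \hat Z=N(|x|-|x_0|),$$
with the $Z$ axis pointing along $x_0$. We always have $Z\le\hat Z$. Moreover $\hat Z-Z\to0$ where $|X|,|Y|\le2N^{1/4}$ and $Z=O(\log N)$. Put
$$\gamma_j(k)=\sqrt{j^2+16-k^2/N^2},\qquad\gamma_j=\gamma_j(k_*),\qquad\sigma=8.97 .$$
The construction rests on the inequalities
\begin{equation}\label{window}
8<8.1<2\gamma_1<2\gamma_2<\sigma<9 .
\end{equation}
We choose constants $c_0,A,d,d'$ in this order, each sufficiently large, and then let $N\to\infty$. Implicit constants may depend on everything except $N$. Define
$$\omega=N^{-A},\quad H=d\log N,\quad Z_2=d'\log N,\quad Z_1=Z_2-2H,\quad Z_3=Z_2+H,$$
$$\varepsilon=\omega\,e^{-2\gamma_1Z_2-2\gamma_2H},\qquad \tau=e^{-14H}.$$
A term is called {\it negligible} if it is $O(\varepsilon N^{-c_0})$. This includes $\varepsilon^2e^{CH}$, for any $C$ independent of $d'$.

\smallskip\noindent
{\it The background.} Let $b$ be a smooth nonincreasing function of $\hat Z$ that is positive for $\hat Z<Z_3+6$ and zero beyond. We require $b=\omega$ for $\hat Z\le1$, $b=\varepsilon$ for $Z_1-4H\le\hat Z\le Z_3+5$, and
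$$b\asymp\omega e^{-10\max(\hat Z,0)}+\varepsilon,\qquad|\partial_{\hat Z}^jb|\lesssim b\qquad\mbox{for }\hat Z\le Z_3+5 .$$
On the last unit interval $b$ is $\varepsilon$ times a fixed profile. Such a function exists because $2\gamma_1<10$. Corollary \ref{flex} gives a contrast $m_1$, equal to $m+b$ up to an $O(\omega)$ change in the inner half of $\Sigma$, that scatters none of the $v_i$. Since $b$ is nonincreasing, the radial equations show that its total fields satisfy $U_i=v_i+O(b)$ for $|x|>R$. For $\hat Z\le Z_3+5$ the same holds for all scaled derivatives.

\smallskip\noindent
{\it Walls and wires.} The wave
$$h=e^{\gamma_1Z_2}\sin4Y\,\big(e^{\gamma_1(Z-Z_2)}\sin X-e^{\gamma_2(Z-Z_2)}\sin2X\big)$$
at $k_*$ vanishes on the {\it walls} $X\in\pi\Z$ and $Y\in\frac\pi4\Z$. It also vanishes on the {\it wires}
$$(X,Z)=(\pm\pi/3,\,Z_2),\qquad(X,Z)=(\pm X_*,\,Z_2+1),\qquad X\mbox{ modulo }2\pi,$$
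where $2\cos X_*=e^{\gamma_1-\gamma_2}$. Let $\rho_0$ be the mollification, at scale $\tau$ in the scaled variables, of area on the walls plus length on the wires. Set
$$\rho=\varepsilon N^{-c_0}e^{\sigma(Z_3-Z)}\,\chi(N^{-1/4}X,N^{-1/4}Y)\,\chi_0(Z)\,\rho_0\ \ge0 .$$
Here $\chi\in C_c^\infty((-2,2)^2)$ equals one on $[-1,1]^2$. The cut-off $\chi_0$ is supported in $[Z_1,Z_3]$ and equals one on $[Z_1+1,Z_3-1]$. The horizontal frequencies $\xi$ of $\rho_0$ lie in $(\Z\times\{0\})\cup(\{0\}\times8\Z)$, so that
\begin{equation}\label{freq}
|\xi|\le8\quad\mbox{or}\quad|\xi|\ge9 .
\end{equation}

\smallskip\noindent
{\it The forcing.} Let $\chi_1\in C_c^\infty((-\frac12,\frac12)^2)$ and $\chi_2\in C_c^\infty((-1,0))$ be nonnegative and nonzero, and put
$$f_1=\chi_1(N^{-1/4}X,N^{-1/4}Y)\,\chi_2(Z)\sin X\sin4Y .$$
Let $f_0=O(N^3)$ be a multiple of a fixed bump in the scaled variables, supported in $-1<Z<0$, with $\int f_0v_J\,dx=1$. Set
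$$\Gamma=\omega N^{-2c_0-5},\qquad f=\omega N^{-c_0}f_1+N^{-1}\Gamma f_0 .$$

\subsection{Hiding the microstructure}

\begin{lemma}\label{hide}
There is $m'\in\cM$, with $m'\to m$ in $C^s$ and
$$(1-\delta')m+b/2+\rho\le m'\le2(m+b)+\rho,$$
that forms a $(J-1)$-configuration with $v_1,\dots,v_{J-1}$. Moreover there is a smooth, uniformly bounded $u$, vanishing outside the support of $m'$, such that
\begin{equation}\label{quasi}
\big(\Delta+k_*^2(1+m')\big)(v_J+u)=k_*^2F,\qquad F=f+O(\varepsilon).
\end{equation}
The function $F$ is supported in $\hat Z\le Z_3+5$. We have $u=O(\omega)$ on the support of $f$, and $\int u^2/m'\lesssim1/\omega$. In $B_R$ the field $v_J+u$ converges to the original total field.
\end{lemma}

\begin{proof}
{\it Step 1. Moving the source $\rho v_i$ up and down.} In the scaled variables, with $\kappa=k_i/N$, we solve $(\Delta+\kappa^2)w=-\kappa^2\rho v_i$ approximately. Expand $\rho_0$ in a horizontal Fourier series. Each term of the right side is $e^{\mathrm{i}\xi\cdot(X,Y)}$ times an amplitude whose horizontal derivatives gain a factor $N^{-1/4}$ each. On amplitudes the operator acts as
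$$(\partial_Z^2-|\xi|^2)+(2\mathrm{i}\xi\cdot\nabla_{X,Y}+\Delta_{X,Y}+\kappa^2).$$
We invert the first part and iterate on the second. Each iteration preserves the horizontal support and gains $N^{-1/4}$ in the weighted bounds below. We stop after finitely many iterations, when the remainder is negligible. Let
$$\Theta(Z)=\varepsilon N^{-c_0}e^{3\sigma H-\sigma|Z-Z_1|}.$$
On unit intervals in $Z$ the amplitudes have $L^1$ norm $O(N^{-2}\Theta)$, uniformly in $\xi$. They decay rapidly for $|\xi|>1/\tau$, so summation over $\xi$ costs at most a factor $e^{CH}$.

For $|\xi|\ge9$ we invert with the kernel $-e^{-|\xi||Z-Z'|}/(2|\xi|)$. Since $\sigma+10^{-3}|\xi|<0.998|\xi|$, the resulting amplitudes are
$$O\Big(N^{-2}\Theta(Z)\exp\big(-10^{-3}|\xi|\operatorname{dist}(Z,[Z_1,Z_3])\big)\Big).$$
At distance at least one from $[Z_1,Z_3]$, their sum and its derivatives are thus $O(N^{-2}\Theta)$. We cut the sum off in $Z_3+1<Z<Z_3+2$ and in $Z_1-3H-2<Z<Z_1-3H-1$, and call the result $w_i^+$. Both cut-off errors are negligible in the original variables.

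For $|\xi|\le8$ we invert with the Volterra kernel $\sinh(|\xi|(Z'-Z))/|\xi|$, $Z'>Z$ (read as $Z'-Z$ for $\xi=0$). The sum vanishes for $Z>Z_3$ and is $O(N^{-2}\Theta(Z_1)e^{8.1(Z_1-Z)})$. Because $8.1<2\gamma_1$ and $d'$ is large, this is $O(N^{-2-c_0}\omega e^{-8.1Z})$. For $Z<Z_1$ the same bound holds for all scaled derivatives. We cut the sum off in $-2<Z<-1$, and call the result $w_i^-$.

Now consider the error of $\tilde U_i=U_i+w_i^++w_i^-$ for the contrast $m_1+\rho$. The terms $\rho(U_i-v_i)$, $\rho w_i^\pm$ and $bw_i^+$ are $O(\varepsilon^2e^{CH})$, and so is $bw_i^-$ for $Z>Z_1-2$. What remains is the cut-off error of $w_i^-$ and the lower part of $k_i^2bw_i^-$. Their sum $g_i$ is supported in
$$\mathcal C=\{|X|,|Y|\le2N^{1/4},\ -2\le Z\le Z_1-1\},$$
and it is $O(N^{-c_0}b)$ together with all scaled derivatives. The same is true of $f$. We subtract $k_*^2f$ from $g_J$, since we wish to retain this error.

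\smallskip\noindent
{\it Step 2. Removing the $g_i$.} The set $\mathcal C$ shrinks to $x_0$, so $a=a_J(v_1,\dots,v_J)$ is bounded away from zero on it. With the operators of Lemma \ref{alg} for the waves $v_i$, set
$$\psi_i=\frac{g_i}{k_i^2a},\qquad q=-\sum_iL_i^t\psi_i,\qquad w_j=k_j^2\sum_iM_{ij}^t\psi_i .$$
By (\ref{right}), $(\Delta+k_j^2)w_j+k_j^2qv_j=-g_j$. The functions $q$ and $w_j$ are supported in $\mathcal C$. With all scaled derivatives they are $O(N^{C_1-c_0}b)$, where $C_1$ depends only on $J$.

Add $q$ to the contrast and $w_j$ to $\tilde U_j$. Then $g_j$ is replaced by
$$k_j^2\big((b+q)w_j+q(\tilde U_j-v_j)\big).$$
On $\mathcal C$ both $b+q$ and $\tilde U_j-v_j$ are $O(\omega)$ with all scaled derivatives. So the bound on $g_j$ improves by the factor $N^{C_1}\omega\le N^{-1}$. After finitely many repetitions all errors are negligible, apart from the term $k_*^2f$ for $i=J$.

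\smallskip\noindent
{\it Step 3. Exact cancellation.} On the shell $Z_3+3<\hat Z<Z_3+5$ the contrast equals $\varepsilon$. There the fields are finite sums of separated solutions. They extend to a fixed shell about $|x|=|x_0|$, on which they are $O(\varepsilon)$ close to the $v_i$. Apply Lemma \ref{correct} to the first $J-1$ fields, with $\eta=2/N$. The correction is $O(\varepsilon N^{C-c_0})$, with $C$ independent of $c_0$, and hence it is $o(\varepsilon)$. This defines $m'$, with clean shell $Z_3+4<\hat Z<Z_3+5$. It also gives (\ref{quasi}), with $u=\tilde U_J-v_J$.

All changes of the contrast have $C^s$ norm $O(N^s\omega)$ or $O(\varepsilon e^{C_sH})$, and these tend to zero. The bounds on $m'$ are clear from the construction. Finally, $m'\ge\omega/2$ for $\hat Z\le1$, and elsewhere $u=O(b)+w_J^++w_J^-$. Since $(w_J^\pm)^2\lesssim b$, we get $\int u^2/m'\lesssim1/\omega$.
\end{proof}

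\subsection{Sensitivity to the wave number}

In the rest of this section $\cN_k$, $\cQ_k$, $\|\cdot\|_*$ and $c_k$ refer to $m'$. Put $k_\pm=k_*\pm\omega^2$.

\begin{lemma}\label{sens}
We have $c_{k_*}(f_1)\gtrsim N^{-5/2}\omega^{-1/2}$, whereas $c_{k_\pm}(f_1)\le N^{-4}\omega^{-1/2}$.
\end{lemma}

\begin{proof}
For the first bound we test (\ref{cost}) with $h$. On the support of $m'$, the wave $h$ and its scaled gradient are $O((\omega/\varepsilon)^{1/2})$ and also $O(e^{\gamma_2\max(\hat Z,0)})$. Hence $\int bh^2\lesssim\omega$. On $B_R$ the wave is exponentially small in $N$. Since it vanishes on the walls and wires,
$$\int\rho h^2\lesssim\varepsilon e^{3\sigma H}\tau^2\,\omega/\varepsilon\le\omega .$$
Thus $\|h\|_{m'}^2\lesssim\omega$, while $\int f_1h\,dx\gtrsim N^{-5/2}$.

For the second bound let $W$ be a wave at $k=k_\pm$ with $\|W\|_{m'}=1$, and put $S=N^{c_0+2}\varepsilon^{-1/2}$. We work in the scaled variables. Since $m'\ge\varepsilon/2$ for $\hat Z\le Z_3+5$, interior estimates give $|W|+|\nabla W|\lesssim S$ for $\hat Z\le Z_3+4$.

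The walls divide the region where $\chi=\chi_0=1$ into rectangular tubes. Consider one of them, say $(0,\pi)\times(0,\pi/4)\times(Z_1+1,Z_3-1)$. From $\int\rho W^2dx\le1$, the gradient bound and the choice of $\tau$, we obtain
\begin{equation}\label{walls}
\int_{\rm walls}e^{\sigma(Z_3-Z)}W^2\lesssim S^2,\qquad\int_{\rm wires}W^2\lesssim S^2e^{-\sigma H}.
\end{equation}
Let $W_{jl}(Z)$ be the coefficient of $\sin jX\sin4lY$ in $W$. Green's formula gives
$$W_{jl}''-\gamma_{jl}^2W_{jl}=g_{jl},\qquad\gamma_{jl}^2=j^2+16l^2-k^2/N^2 .$$
Here $g_{jl}$ is a combination of $j$ times the $l$th sine coefficients of $W$ on two of the walls, and $l$ times the $j$th coefficients on the other two. Therefore $\sum\gamma_{jl}^{-4}g_{jl}^2$ is bounded by a multiple of the integral of $W^2$ over the boundary of the cross section.

Except for $(j,l)=(1,1)$ and $(2,1)$ we have $\gamma_{jl}>4.9>\sigma/2$. For these modes we use the decaying kernel, which has norm $O(\gamma_{jl}^{-2})$ in $L^2(e^{\sigma(Z_3-Z)}dZ)$. The remaining homogeneous terms are $O(S)$ at the ends of the tube, and decay away from the ends at the rate $\gamma_{jl}$. For the two exceptional modes $\gamma_{jl}<\sigma/2$. For them we use the Volterra kernel starting from the bottom, which is bounded in the same weighted space. Their decaying homogeneous terms are $O(Se^{-2\gamma_1H})$ near $Z=Z_2$. In the part $|Z-Z_2|\le3$ of the tube we conclude that
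$$W=\sin4Y\sum_{j=1,2}\alpha_je^{\gamma_j(k)(Z-Z_2)}\sin jX+W_0,\qquad\|W_0\|_{L^2}\lesssim Se^{-\sigma H/2}.$$

The remainder $W_0$ is a solution, so the same bound holds pointwise on the middle halves of the two wires. With (\ref{walls}) this gives two linear equations for $\alpha_1,\alpha_2$, with right sides $O(Se^{-\sigma H/2})$. Up to a factor of order one, their determinant is
$$e^{(\gamma_2(k)-\gamma_1(k))-(\gamma_2-\gamma_1)}-1 .$$
Its modulus is comparable to $N^{-2}|k-k_*|=N^{-2}\omega^2$. Hence, in each tube,
\begin{equation}\label{core}
\|W\|_{L^2(|Z-Z_2|\le3)}\lesssim N^2\omega^{-2}Se^{-\sigma H/2}.
\end{equation}

It remains to pass from the level $Z_2$ to the support of $f_1$. The horizontal frequencies of $f_1$ have length $\sqrt{17}$. We solve $(\Delta+k^2/N^2)w=f_1$ up to an arbitrary power of $N^{-1}$, as in Step 1 of Lemma \ref{hide}, now with the decaying kernel and the weight $\exp(-(\sqrt{17}-1/\log N)|Z|)$. Each iteration gains $N^{-1/4}\log N$. We obtain $|w|+|\nabla w|\lesssim e^{-\gamma_1|Z|}\log N$ for $|Z|\le2Z_3$. Cut $w$ off in $Z_2<Z<Z_2+1$ and near $Z=-2Z_3$, and integrate by parts. Using (\ref{core}) in $O(N^{1/2})$ tubes, and $dx=N^{-3}dXdYdZ$, we find
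$$\Big|\int f_1W\,dx\Big|\lesssim\omega^{-2}Se^{-\gamma_1Z_2-\sigma H/2}=\omega^{-1/2}N^{2A+c_0+2}e^{-(\sigma/2-\gamma_2)H}.$$
By (\ref{window}) this proves the lemma when $d$ is large.
\end{proof}

\subsection{Proof of Proposition \ref{split}}

Let $k\in\{k_*,k_\pm\}$, and set
$$\tilde U_k=E_kp_J+u,\qquad\varphi_k=-k^{-2}(\Delta+k^2)u\in\cN_k,\qquad F_k=m'\tilde U_k-\varphi_k .$$
By (\ref{quasi}), $F_k=F+O(\omega^2)(m'+|u|+|F|)$. The integral $\int f_1v_J$ decays faster than any power of $N$. Lemma \ref{hide} therefore gives, for $A>2c_0+6$,
\begin{equation}\label{sizes}
\int F_k\tilde U_k=\frac\Gamma N(1+o(1)),\qquad \|F_k\|_{L^2}^2+\|F_k-\omega N^{-c_0}f_1\|_*^2=o\Big(\frac\Gamma N\Big).
\end{equation}
Combined with Lemma \ref{sens}, this yields
$$c_{k_*}(F_{k_*})^2\gtrsim\Gamma,\qquad c_{k_\pm}(F_{k_\pm})^2=o(\Gamma/N).$$
Since $k^2G_k\varphi_k=u$, and $\cN_k$ is orthogonal to $E_kp_J$, expanding the squares gives
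\begin{equation}\label{ident}
\cQ_k(\varphi_k+\psi)=\int F_k\tilde U_k-\|\psi-F_k\|_*^2+k^2\int\psi\,G_k\psi,\qquad\psi\in\cN_k .
\end{equation}

At $k=k_\pm$ let $\psi$ be the minimizer in (\ref{cost}) for $F_k$. The last two terms of (\ref{ident}) are then $o(\Gamma/N)$. Hence $\cQ_k(\varphi_k+\psi)>0$, and $\mu(k_\pm,m')>1$.

At $k=k_*$ let $\psi\in\cN_k$ be orthogonal to $\beta$. We have the pointwise inequality
$$\frac{\psi^2}{m'+\delta}\le\frac{(\psi-F_k)^2}{m'}+\frac{F_k^2}\delta .$$
Together with (\ref{gap}), (\ref{sizes}) and (\ref{ident}) it gives
$$\cQ_k(\varphi_k+\psi)\le\frac\Gamma N(1+o(1))-(1-\theta)\,c_k(F_k)^2<0 .$$
On the orthogonal complement of $\beta$ we have $\cQ_k\le-(1-\theta)\|\cdot\|_*^2$. The function $\varphi_k$ does not lie in this complement, because $\cQ_k(\varphi_k)\to0$ while $\|\varphi_k\|_*\gtrsim1$. Thus $\cQ_k$ is negative on $\cN_k\setminus\{0\}$, and $\mu(k_*,m')<1$.

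So $\mu(\cdot,m')-1$ changes sign at a root on each side of $k_*$. It is analytic near these roots. It remains to make them simple.

Let $U$ be the eigenfunction at either root, with $\|U\|_{m'}=1$. As in Lemma \ref{start}, every weak limit of $m'U$ as $N\to\infty$ is an eigenvector for $m$ at $k_*$. It is therefore a nonzero multiple of $m$ times the original $J$th total field. The contrast $m'$ is constant on the outer half of the old shell $\Sigma$. For large $N$, the $J-1$ total fields of $m'$ together with $U$ are consequently independent there. Fix such an $N$.

For $\psi$ smooth and compactly supported in that half shell, put $q=L_J^t\psi$, with the operator formed from these $J$ fields. By (\ref{right}), $q$ times each of the first $J-1$ fields is non-radiating, and $\int qU^2=\int a\psi U$. A suitable linear combination $q$ of two such functions has $\int qU^2\neq0$ at both roots. Lemma \ref{correct}, applied in the new clean shell, gives $(J-1)$-configurations with contrasts $m'+tq+O(t^2)$. By (\ref{dmu}), near either root $\mu$ changes by $tc(k)+O(t^2)$ in $C^1$, with $c\ne0$. A zero of odd order $l$ then moves by a distance comparable to $|t|^{1/l}$, and the slope at the new zero is comparable to $|t|^{(l-1)/l}$. Both roots are thus simple for small $t\neq0$. \hfill$\Box$

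\section{Proof of our main results}\label{proof}

For Theorem \ref{main1}, multiply any $m\in\cM$ by a constant so that it has a root in $I$. For Theorem \ref{main2}, reduce to $B=B_1$ by translation and scaling. Add a small radial function to $n_0-1$ to obtain an element of $\cM$. It has a root, because $\mu$ ranges continuously from $0$ to $\infty$. In both cases apply Lemma \ref{start}, with $\overline{I_0}\subset I$ in the first case. Proposition \ref{promote} with $J=0$ then gives a $1$-configuration.

Suppose that a $J$-configuration with contrast $m_J$ has been constructed. Proposition \ref{split} replaces its last wave by two simple roots, distinct from the other wave numbers. Apply Proposition \ref{promote} to the first of these roots. The second one persists, and we apply Proposition \ref{promote} to it as well. For any prescribed $\delta_J>0$ we obtain in this way a $(J+1)$-configuration with
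$$\|m_{J+1}-m_J\|_{C^J}\le\delta_J,\qquad m_{J+1}\ge(1-\delta_J)m_J .$$
For $i<J$, the number $k_i$ changes by at most $\delta_J$, and the density of $v_i$ changes by at most $\delta_J$ in $C^J(S^2)$.

Choose the $\delta_J$ successively, tending to zero fast enough. The contrasts then converge in $C^\infty$ to some $m$. Since every step can be made arbitrarily small in $C^\infty$, this limit is as close to the initial contrast as we please. It is positive in the union $D\subset B_1$ of the increasing balls $\{m_J>0\}$, and zero outside. For each $i$ the wave numbers $k_i$ and the densities of the $v_i$ converge. The limiting wave numbers are distinct points of $I_0$, and the limiting densities are smooth and nonzero.

The solution of (\ref{scat}) depends continuously on $(n,k,v)$. Hence each limiting scattered field vanishes outside $B_1$, and by unique continuation outside $D$. This proves Theorems \ref{main1} and \ref{main2}. \hfill$\Box$

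\section{Remarks on the scope of the construction}

The third dimension enters through (\ref{window}) and (\ref{freq}). The square of the hidden wave $h$ grows at rates between $2\gamma_1$ and $2\gamma_2$, and no frequency of the microstructure has its length in this range. This is what allows a much weaker medium, placed above and below, to cancel the scattering by the walls and wires. In the plane the corresponding rates are, to leading order, themselves frequencies of the microstructure, and the construction does not apply.

Our media join the background to infinite order at $\partial D$, which is consistent with the discreteness theorems quoted in the Introduction and with the regularity theory of \cite{CV,SS}. The proof produces countably many non-scattering wave numbers. It does not decide whether those of a nonnegative contrast can fill an interval.

\end{document}
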